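\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Toeplitz Duality by Gaussian Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L07, 47L05, 15B05}

\begin{abstract}
A theorem of A.~Connes, W.D.~van Suijlekom, and D.~Farenick states that the $n\times n$ Toeplitz matrices form the operator system dual of the trigonometric polynomials of degree less than $n$. This paper gives a short proof from the definitions, in which the only tool is Gaussian elimination on a finite positive band matrix. The proof does not use the Fej\'er--Riesz theorem, unitary dilations, the spectral theorem, or any extension or separation theorem. The same computation shows that positive matrix-valued linear maps on the Toeplitz matrices are completely positive.
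\end{abstract}

\maketitle

\section{Introduction}

Positive Toeplitz matrices and nonnegative trigonometric polynomials have been studied together since the work of Carath\'eodory, Toeplitz, Fej\'er, and Riesz. Their relationship persists when scalar coefficients are replaced by matrices, and it then takes the form of a duality of operator systems. The purpose of this paper is to derive that duality by elementary row reduction.

Following \cite{CvS,F21}, write $C(S^1)^{(n)}\subseteq\M_n(\C)$ for the space of Toeplitz matrices $t=[\tau_{i-j}]_{i,j=0}^{n-1}$, and $C(S^1)_{(n)}\subseteq C(S^1)$ for the span of the functions $\chi_k(z)=z^k$, $|k|<n$, on the unit circle. Each inherits an operator system structure from the algebra containing it. The dual $(C(S^1)_{(n)})^d$ carries the matrix ordering of Choi and Effros \cite{CE}, recalled in \S\ref{S:prelim}, and its order unit is the functional $f\mapsto\hat f(0)$. The result to be proved is the main theorem of \cite{F21}.

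\begin{theorem}\label{main}
For each $n\in\mathbb N$, the map $\phi:C(S^1)^{(n)}\to(C(S^1)_{(n)})^d$ given by
\[
\phi\bigl([\tau_{i-j}]\bigr)(f)=\sum_{|k|<n}\tau_{-k}\hat f(k)
\]
is a unital complete order isomorphism.
\end{theorem}

The case $n=2$ is due to Farenick and Paulsen \cite{FP}. For general $n$, Connes and van Suijlekom \cite[Proposition 4.6]{CvS} established the order isomorphism, and Farenick \cite[Theorem 3.1]{F21} supplied the argument at all matrix levels. His proof that $\phi$ is completely positive quotes the operator-valued Fej\'er--Riesz theorem. His proof for $\phi^{-1}$ uses pure states, the Krein--Milman theorem, and a passage to adjoints. The theorem can also be deduced from the solution of the truncated matrix moment problem \cite{Ando,Z}, or from Gurvits' separability theorem \cite{GB}. The relations among these statements are studied in \cite{FM,KLTS}.

These approaches either factor a positive polynomial exactly or extend a positive Toeplitz matrix. The observation made here is that neither is necessary. If $F$ is a positive matrix-valued trigonometric polynomial of degree less than $n$, then its $N\times N$ Toeplitz section is a positive band matrix. Elimination splits this matrix into rank-one pieces that lie inside the band. Summing along diagonals then writes the $N$-th Fej\'er mean of $F$ as a sum of squares of polynomials of degree less than $n$, and this is all that the theorem requires.

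The ingredients are classical. The splitting, Lemma~\ref{band}, is the banded Cholesky factorisation, and is the simplest case of the decomposition of positive matrices with chordal pattern \cite{AHMR,PPS}. Applying Cholesky factorisation to Toeplitz sections is Bauer's method of spectral factorisation \cite{Bauer,YK}. There the main task is to prove that the rows of the factor converge, a question that does not arise below. Fej\'er means obtained from finite sections occur in Dritschel's work on several variables \cite{D}, where they are used together with the one-variable Fej\'er--Riesz theorem. Closest in spirit is the extension theorem of Bakonyi and Timotin \cite[Theorem 2.1]{BT}, which combines chordal matrix completion with averaging over an amenable group; see also \cite[Theorem 5.9]{LLT}. The argument below may be viewed as a finite, dual form of theirs. The contribution of this paper is the resulting direct proof of Theorem~\ref{main}, which we have not found in the literature.

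The proof consists of Lemma~\ref{band} and \S\ref{S:proof}, and it relies on none of the results just mentioned. In \S\ref{S:app} the same computation recovers two further results of \cite{F21}, and \S\ref{S:concl} compares the proof with the earlier ones.

\section{Preliminaries}\label{S:prelim}

\subsection{Terminology}
A complex matrix $A$ is called \emph{positive} if $A=A^*$ and $x^*Ax\geq0$ for all column vectors $x$. Fourier coefficients are $\hat F(k)=\int_{S^1}F(z)z^{-k}\,d\mu(z)$, where $\mu$ is normalised arc length. For a linear map $\Phi$, the symbol $\Phi^{[q]}$ denotes its entrywise application to $q\times q$ matrices. The map is \emph{completely positive} if every $\Phi^{[q]}$ preserves positivity.

\subsection{Operator systems}
Three matrix orderings are involved. An element of $\M_p(C(S^1)^{(n)})$ is positive if it is positive as a $pn\times pn$ complex matrix. An element $F$ of $\M_q(C(S^1)_{(n)})$ is positive if $F(z)$ is positive for each $z\in S^1$. An element $\Phi=[\varphi_{ab}]$ of $\M_p((C(S^1)_{(n)})^d)$ is identified with the linear map
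\[
\Phi:C(S^1)_{(n)}\to\M_p(\C),\qquad \Phi(f)=[\varphi_{ab}(f)],
\]
and is positive if this map is completely positive.

As in \cite[\S7]{F21}, let
\[
\xi_n=[\chi_{j-i}]_{i,j=0}^{n-1}\in\M_n(C(S^1)_{(n)}).
\]
This element is positive, since $\xi_n(z)=[1\ z\ \cdots\ z^{n-1}]^*[1\ z\ \cdots\ z^{n-1}]$.

\subsection{Band matrices}

\begin{lemma}\label{band}
Let $A=[a_{ij}]_{i,j=0}^{N-1}$ be a positive matrix with blocks $a_{ij}\in\M_q(\C)$, such that $a_{ij}=0$ when $|i-j|\geq n$. Then $A$ is a finite sum of matrices $v^*v$, where each $v=[v_0\ \cdots\ v_{N-1}]$ is a row vector whose nonzero blocks $v_j\in\C^{1\times q}$ lie within $n$ consecutive positions.
\end{lemma}

\begin{proof}
Use induction on the number of nonzero scalar rows of $A$, the zero matrix being the empty sum. Let $e^*A$ be the first nonzero row, where $e$ is a standard basis vector, and suppose that it lies in block row $m$. The Cauchy--Schwarz inequality
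\[
|e^*Ax|^2\leq(e^*Ae)(x^*Ax)
\]
shows that $e^*Ae>0$, and that $A-v^*v$ is positive for $v=(e^*Ae)^{-1/2}e^*A$. Because $A=A^*$, the columns preceding $Ae$ are zero, so $v_j=0$ for $j<m$. The band condition gives $v_j=0$ for $j\geq m+n$. Hence $A-v^*v$ again satisfies the band condition. It retains every zero row of $A$ and has one more, since $e^*(A-v^*v)=0$. The induction hypothesis therefore applies to it.
\end{proof}

\section{The Duality Theorem}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The map $\phi$ is unital, and it has the inverse $\varphi\mapsto[\varphi(\chi_{j-i})]_{i,j}$. Applying this inverse entrywise to $\Phi\in\M_p((C(S^1)_{(n)})^d)$ gives, after the canonical shuffle of rows and columns, the block Toeplitz matrix
\[
T=[\Phi(\chi_{j-i})]_{i,j=0}^{n-1}=\Phi^{[n]}(\xi_n).
\]
Thus we must show that $\Phi$ is completely positive if and only if $T$ is positive. If $\Phi$ is completely positive, then $T$ is positive because $\xi_n$ is.

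Conversely, suppose that $T$ is positive. Let $q\in\mathbb N$, let $F\in\M_q(C(S^1)_{(n)})$ be positive, and let $N\geq n$. The matrix
\[
\bigl[\hat F(j-i)\bigr]_{i,j=0}^{N-1}
=\int_{S^1}\bigl[z^{i}F(z)\bar z^{\,j}\bigr]_{i,j=0}^{N-1}\,d\mu(z)
\]
is positive because the integrand is, and its blocks vanish for $|i-j|\geq n$. Lemma~\ref{band} gives a finite list of rows $v$ with
\[
\hat F(j-i)=\sum_v v_i^*v_j\qquad(0\leq i,j<N).
\]
For each $v$, choose $n$ consecutive blocks that include all the nonzero ones, and let $\alpha_v$ be the $n\times q$ matrix having these blocks, in order, as its rows. Multiply the last equation by $z^{j-i}$ and sum over $i$ and $j$. Exactly $N-|k|$ pairs satisfy $j-i=k$, and $z^{j-i}$ is unchanged when $i$ and $j$ are shifted together, so
\begin{equation}\label{e:key}
\sum_{|k|<n}(N-|k|)\hat F(k)z^k
=\sum_v\sum_{i,j}v_i^*z^{j-i}v_j
=\sum_v\alpha_v^*\,\xi_n(z)\,\alpha_v .
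\end{equation}
Apply $\Phi^{[q]}$ and divide by $N$ to obtain
\[
\sum_{|k|<n}\Bigl(1-\frac{|k|}{N}\Bigr)\hat F(k)\otimes\Phi(\chi_k)
=\frac1N\sum_v(\alpha_v\otimes1_p)^*\,T\,(\alpha_v\otimes1_p)\;\geq\;0 .
\]
As $N\to\infty$, the left side tends to $\Phi^{[q]}(F)$, which is therefore positive. Hence $\Phi$ is completely positive.
\end{proof}

The argument also yields the following criterion of Farenick \cite{F23}.

\begin{corollary}
Let $\mathcal S$ be any operator system. The complete positivity of a linear map $\Phi:C(S^1)_{(n)}\to\mathcal S$ is equivalent to the positivity of $\Phi^{[n]}(\xi_n)$ in $\M_n(\mathcal S)$.
\end{corollary}

\begin{proof}
Of the target $\M_p(\C)$, the preceding proof used only that its matrix cones are closed and are stable under sums and under congruence by scalar matrices. Every operator system has these properties.
\end{proof}

\section{Applications to Positive Maps}\label{S:app}

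In \cite{F21}, the automatic complete positivity of positive maps on Toeplitz matrices (Theorem 1.2 there) and the reverse duality (Corollary 3.2 there) are deduced from Theorem~\ref{main} by passing to duals. Both can be read directly from \eqref{e:key}.

\begin{theorem}\label{auto}
For a linear map $\psi:C(S^1)^{(n)}\to\M_q(\C)$, the following are equivalent:
\begin{enumerate}
\item $\psi$ is completely positive;
\item $\psi$ is positive;
\item $F_\psi(z)=\psi(\xi_n(z))$ is positive for every $z\in S^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since each $\xi_n(z)$ is a positive Toeplitz matrix, only the implication from (3) to (1) needs proof. Let $r_k$ be the Toeplitz matrix with ones where $i-j=k$ and zeros elsewhere. Then $\xi_n(z)=\sum_{|k|<n}z^kr_{-k}$, so $\hat F_\psi(k)=\psi(r_{-k})$. Equating coefficients in \eqref{e:key} for $F=F_\psi$ gives
\[
\Bigl(1-\frac{|k|}{N}\Bigr)\psi(r_{-k})=\frac1N\sum_v\alpha_v^*r_{-k}\alpha_v\qquad(|k|<n),
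\]
where the matrices $\alpha_v$ depend on $N$ but not on $k$. Thus $\psi$ is the pointwise limit of the completely positive maps $x\mapsto N^{-1}\sum_v\alpha_v^*x\alpha_v$.
\end{proof}

\begin{corollary}
If the normalised trace is taken as the order unit of $(C(S^1)^{(n)})^d$, then $\psi\mapsto F_\psi$ is a unital complete order isomorphism of $(C(S^1)^{(n)})^d$ onto $C(S^1)_{(n)}$.
\end{corollary}

\begin{proof}
The formula $\hat F_\psi(k)=\psi(r_{-k})$ shows that the map is bijective and sends the normalised trace to $\chi_0$. The equivalence of (1) and (3) identifies the matrix cones.
\end{proof}

\section{Conclusion}\label{S:concl}

The substance of Theorem~\ref{main} is that positivity of $T$ forces complete positivity of $\Phi$. The literature offers three main routes to this implication.

The first, taken in \cite{CvS,F21}, factors $F=H^*H$ with $H$ an analytic matrix polynomial. The difficulty then lies in the matrix Fej\'er--Riesz theorem. Its short proofs use shift operators \cite[\S2]{DR}, Schur complements of an infinite Toeplitz operator \cite{DW}, or complex analysis \cite{E}. Identity \eqref{e:key} avoids that theorem by allowing many squares and an error of order $1/N$.

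The second route extends $T$ to a positive definite function on $\mathbb Z$ by matrix completion, as in \cite{BT}, and then represents that function by the theorem of Herglotz or Naimark. Because \S\ref{S:proof} works with $F$ rather than $T$, it needs no completion, invariant mean, or representation theorem.

The third route is the shortest earlier one known to us. It is the classical isometry argument for moment problems; see \cite{GB,Z} and compare \cite[\S6]{FM}. One factors $T=[w_i^*w_j]$, shows that $w_jx\mapsto w_{j+1}x$ defines an isometry, and extends this isometry to a unitary $u$. The spectral theorem for $u$ then shows that $\Phi(f)=w_0^*f(u)w_0$ is completely positive. This is also brief when its ingredients are quoted, and it produces a representing measure, which Theorem~\ref{main} does not ask for. However, its first step is already Lemma~\ref{band} without the band condition, and keeping track of the band adds only three sentences to the proof of that lemma. The present proof needs no linear algebra beyond this step. The isometry, its unitary extension, and the spectral theorem are replaced by counting the entries on a diagonal and letting $|k|/N$ tend to zero.

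\begin{thebibliography}{99}

\bibitem{AHMR} J.~Agler, J.W.~Helton, S.~McCullough, and L.~Rodman, \emph{Positive semidefinite matrices with a given sparsity pattern}, Linear Algebra Appl. \textbf{107} (1988), 101--149.

\bibitem{Ando} T.~Ando, \emph{Truncated moment problems for operators}, Acta Sci. Math. (Szeged) \textbf{31} (1970), 319--334.

\bibitem{BT} M.~Bakonyi and D.~Timotin, \emph{Extensions of positive definite functions on amenable groups}, Canad. Math. Bull. \textbf{54} (2011), 3--11; arXiv:0808.1273.

\bibitem{Bauer} F.L.~Bauer, \emph{Ein direktes Iterationsverfahren zur Hurwitz-Zerlegung eines Polynoms}, Arch. Elek. \"Ubertr. \textbf{9} (1955), 285--290.

\bibitem{CE} M.-D.~Choi and E.G.~Effros, \emph{Injectivity and operator spaces}, J. Funct. Anal. \textbf{24} (1977), 156--209.

\bibitem{CvS} A.~Connes and W.D.~van Suijlekom, \emph{Spectral truncations in noncommutative geometry and operator systems}, Comm. Math. Phys. \textbf{383} (2021), 2021--2067.

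\bibitem{D} M.A.~Dritschel, \emph{On factorization of trigonometric polynomials}, Integral Equations Operator Theory \textbf{49} (2004), 11--42.

\bibitem{DR} M.A.~Dritschel and J.~Rovnyak, \emph{The operator Fej\'er--Riesz theorem}, arXiv:0903.3639.

\bibitem{DW} M.A.~Dritschel and H.J.~Woerdeman, \emph{Outer factorizations in one and several variables}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4661--4679.

\bibitem{E} L.~Ephremidze, \emph{An elementary proof of the polynomial matrix spectral factorization theorem}, arXiv:1011.3777.

\bibitem{F21} D.~Farenick, \emph{The operator system of Toeplitz matrices}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021), 999--1023; arXiv:2103.16546.

\bibitem{F23} D.~Farenick, \emph{Categorical relations and bipartite entanglement in tensor cones for Toeplitz and Fej\'er--Riesz operator systems}, arXiv:2312.01462.

\bibitem{FM} D.~Farenick and M.~McBurney, \emph{Toeplitz separability, entanglement, and complete positivity using operator system duality}, arXiv:2208.03236.

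\bibitem{FP} D.~Farenick and V.I.~Paulsen, \emph{Operator system quotients of matrix algebras and their tensor products}, Math. Scand. \textbf{111} (2012), 210--243.

\bibitem{GB} L.~Gurvits and H.~Barnum, \emph{Largest separable balls around the maximally mixed bipartite quantum state}, Phys. Rev. A \textbf{66} (2002), 062311.

\bibitem{KLTS} E.T.A.~Kakariadis, M.~Leimbach, I.G.~Todorov, and W.D.~van Suijlekom, \emph{Operator systems and positive extensions over discrete groups}, arXiv:2603.29958.

\bibitem{LLT} R.H.~Levene, Y.-F.~Lin, and I.G.~Todorov, \emph{Positive extensions of Schur multipliers}, arXiv:1511.07049.

\bibitem{PPS} V.I.~Paulsen, S.C.~Power, and R.R.~Smith, \emph{Schur products and matrix completions}, J. Funct. Anal. \textbf{85} (1989), 151--178.

\bibitem{YK} D.C.~Youla and N.N.~Kazanjian, \emph{Bauer-type factorization of positive matrices and the theory of matrix polynomials orthogonal on the unit circle}, IEEE Trans. Circuits and Systems \textbf{25} (1978), 57--69.

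\bibitem{Z} S.M.~Zagorodnyuk, \emph{The truncated matrix trigonometric moment problem: the operator approach}, arXiv:1012.1534.

\end{thebibliography}

\end{document}
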